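\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Metastability for the hyperbolic Allen--Cahn equation]{A short proof of metastability for the hyperbolic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Folino, Lattanzio and Mascia proved that solutions of a damped hyperbolic Allen--Cahn equation stay for an exponentially long time in a thin channel around the Carr--Pego manifold of states with $N$ transition layers. We give a short proof of their theorem which quotes none of the Carr--Pego estimates. Every derivative with respect to the layer positions is controlled by the norm of the corresponding tangent vector, and this norm is in turn controlled by the coercivity inequality that is needed anyway for the remainder. The tangent vectors are never computed.
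\end{abstract}
\maketitle

\section{Introduction}

\subsection{Metastability in parabolic and hyperbolic models}
In a medium with two equally stable phases, a one-dimensional pattern of well separated interfaces can survive for a very long time without being stationary. The standard model for this phenomenon is the Allen--Cahn equation
\[
 u_t+\mathcal L(u)=0,\qquad \mathcal L(u):=-\e^2u_{xx}+f(u),
\]
where $\e>0$ is small and $f=F'$ for a potential satisfying
\begin{equation}\label{hypF}
 F\in C^3(\R),\qquad F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ on }\R\setminus\{\pm1\}.
\end{equation}
Carr and Pego \cite{CP1,CP2} and Fusco and Hale \cite{FH} explained the slow motion by means of a manifold of almost stationary states. Bronsard and Kohn \cite{BK} and Otto and Reznikoff \cite{OR} derived it from the dissipation of energy.

We are concerned with the hyperbolic equation
\begin{equation}\label{pde}
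 \tau u_{tt}+g(u,\tau)u_t+\mathcal L(u)=0\quad\text{in }(0,1),\qquad u_x(0,t)=u_x(1,t)=0,
\end{equation}
where $\tau>0$ is fixed and
\begin{equation}\label{hypg}
 g(\cdot,\tau)\in C^1(\R),\qquad g(\cdot,\tau)\ge c_g>0 .
\end{equation}
Folino \cite{F1,F2} applied the energy method to \eqref{pde} and obtained persistence of the layers for exponentially long times. Folino, Lattanzio and Mascia \cite{FLM} proved a more precise result: a channel around the Carr--Pego manifold can be left only through its ends, and at each time the speed of the layers is exponentially small in terms of their current distance. Their scheme was later used for the hyperbolic Cahn--Hilliard and mass conserving equations \cite{FLM2,F3}. A recent lattice version of the Carr--Pego scheme is in \cite{CMS}.

The proof in \cite{FLM} rests on several results from \cite{CP1,CP2}. These are bounds for the tangent vectors, for their approximations and for the matrix of their inner products, a tubular neighborhood theorem, asymptotic formulae for the interaction terms and their derivatives, a bound for the linearized operator on the tangent vectors, and a coercivity theorem. Our purpose is to show that the last of these, which has a short proof, can do the work of nearly all the others.

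\subsection{Statement of the main result}
Put $v=u_t$. For data $(u_0,v_0)\in H^1\times L^2$, problem \eqref{pde} has a unique mild solution $(u,v)\in C([0,\infty);H^1\times L^2)$, which depends continuously on the data, locally uniformly in time. If the data belong to the dense subspace
\[
 \mathcal D:=\{(u,v)\in H^2\times H^1:\ u_x(0)=u_x(1)=0\},
\]
the solution is classical, that is, it lies in $C([0,\infty);\mathcal D)\cap C^1([0,\infty);H^1\times L^2)$. These are standard facts of semigroup theory, see \cite[Appendix A]{F1}. Apart from textbook analysis, they are all that we quote.

Fix $N\in\mathbb N$ and $\delta\in(0,1/N)$, and let
\begin{equation}\label{param}
 0<\e<\e_0,\qquad \delta<\e/\rho<1/N .
\end{equation}
For $\bm h\in\R^N$ set $h_0:=-h_1$, $h_{N+1}:=2-h_N$ and
\[
 \ell^{\bm h}:=\min_{1\le j\le N+1}(h_j-h_{j-1}),\qquad \Omega_\rho:=\{\bm h:\ \ell^{\bm h}>\e/\rho\}.
\]
Let $u^{\bm h}$ be the Carr--Pego state with layers at $h_1,\dots,h_N$, and let $k^{\bm h}_1,\dots,k^{\bm h}_N$ be the approximate tangent vectors. Their definitions are recalled in Section \ref{sec:manifold}. The energy functional and the barrier function of \cite{FLM} are
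\begin{align*}
 \mathcal E^{\bm h}[w,v]&:=\int_0^1\Bigl\{\tfrac12\e^2w_x^2+\tfrac12f'(u^{\bm h})w^2+\tfrac12\tau v^2+\e\tau wv\Bigr\}dx,\\
 \Psi(\bm h)&:=\sum_{j=1}^N\Bigl(\int_0^1\mathcal L(u^{\bm h})k_j^{\bm h}\,dx\Bigr)^2 .
\end{align*}
The \emph{channel} $\mathcal Z_{\Gamma,\rho}$ consists of the pairs $(u^{\bm h}+w,v)\in H^1\times L^2$ such that
\begin{equation}\label{channel}
 \bm h\in\overline\Omega_\rho,\qquad \int_0^1wk^{\bm h}_j\,dx=0\quad(j=1,\dots,N),\qquad \mathcal E^{\bm h}[w,v]\le\Gamma\Psi(\bm h).
\end{equation}
Finally, put $A_\pm:=\sqrt{f'(\pm1)}$ and $A:=\min\{A_-,A_+\}$.

\begin{thm}\label{main}
Assume \eqref{hypF} and \eqref{hypg}. There is $\Gamma_1>0$ such that, for every $\Gamma_2>\Gamma_1$, there are $\e_0,K>0$ with the following property. Let $\e,\rho$ satisfy \eqref{param}, let $\Gamma\in[\Gamma_1,\Gamma_2]$, and let $(u_0,v_0)\in\mathcal Z_{\Gamma,\rho}$ have coordinates with $\bm h\in\Omega_\rho$ and $\mathcal E^{\bm h}[w,v_0]<\Gamma\Psi(\bm h)$. Then these coordinates extend to a decomposition $u(t)=u^{\bm h(t)}+w(t)$ of the solution, with $\bm h\in C^1$, which satisfies \eqref{channel} up to a time $T_\e\in(0,\infty]$. Up to this time,
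\begin{align}
 \e^{1/2}\|w\|_{L^\infty}+\|w\|_{L^2(0,1)}+\tau^{1/2}\|v\|_{L^2(0,1)}&\le K\exp(-A\ell^{\bm h}/\e),\label{est-w}\\
 |\bm h'|_\infty&\le K(\e/\tau)^{1/2}\exp(-A\ell^{\bm h}/\e).\label{est-h}
\end{align}
If $T_\e$ is finite, then $\bm h(T_\e)\in\partial\Omega_\rho$. In all cases,
\begin{equation}\label{est-T}
 T_\e\ge\frac{(\e\tau)^{1/2}}{2AK}\Bigl(e^{A\ell^{\bm h(0)}/\e}-e^{A/\rho}\Bigr)
 \ge\frac1{2K}\,(\tau/\e)^{1/2}\bigl(\ell^{\bm h(0)}-\e/\rho\bigr)e^{A\delta/\e}.
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{FLM}, with the additions that $\Gamma_2$ is arbitrary and that the first bound in \eqref{est-T} holds. In \cite{FLM} the solutions are taken to be classical, and the channel also requires $w\in H^2$ and $w_x(0)=w_x(1)=0$. For data in $\mathcal D$ these two properties hold at all times, so we recover that formulation. For $v_0$ only in $L^2$, the equation need not preserve the $H^2$ regularity of $u$, which is why we work in the energy space.

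The proof uses only an upper bound for $\tau$, the constant $c_g$, and the maximum of $g(\cdot,\tau)$ on $[-2,2]$. Hence $\Gamma_1,\e_0,K$ are uniform as $\tau\to0$ whenever the last two quantities are, in agreement with \cite[Remark 1.2]{FLM}.
\end{rem}

The idea of the proof is the following. Write $U$ for the layered state, $R$ for its residual and $L$ for the linearized operator, and let a dot denote the derivative along a displacement of the layers. Differentiating $\mathcal L(U)=R$ gives $L\dot U=\dot R$. The residual is a smooth function of the values of $F$ at the extrema of $U$. Since $f=F'$ is exponentially small at these values of $U$, the function $\dot R$ is exponentially small \emph{relative to $\dot U$}, whatever the size of $\dot U$ may be. Thus $\dot U$ is almost a zero mode of $L$, and coercivity forces it to be controlled by its inner products with the vectors $k_j$. This one estimate gives the existence of the coordinates, the speed of the layers, and the bounds for all terms produced by their motion.

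We have not seen this shortcut in earlier work. The other ingredients are known. The manifold, the identity \eqref{P} and the coercivity statement are due to Carr and Pego \cite{CP1}. Proving coercivity by compactness, and choosing coordinates by the implicit function theorem, are standard in the stability theory of solitary waves; see \cite{W} and, for a damped wave equation, \cite{CMY}. The functional $\mathcal E^{\bm h}$ and the use of a differential inequality for $\mathcal E^{\bm h}-\Gamma\Psi$ come from \cite{FLM}.

Section \ref{sec:prelim} constructs the manifold and proves the coercivity inequality. Section \ref{sec:dyn} treats the evolution and proves Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}
From now on we use the variable $y=x/\e\in J:=(0,1/\e)$, in which $\mathcal L(u)=-u_{yy}+f(u)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(J)$, and $H^1=H^1(J)$. Constants $C$ may depend on $F,g,\tau,N$ and on the cutoff $\chi$ below, but not on $\e,\rho,\bm h,\Gamma$ or $\Gamma_2$. In particular $\|z\|_{L^\infty}\le C\|z\|_{H^1}$, because $|J|\ge1$.

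\subsection{The base manifold}\label{sec:manifold}
The building blocks are steady states with amplitude close to $1$.

\begin{lem}\label{lem:arch}
For large $\lambda$ there are unique numbers $M_\pm(\lambda)<1$, close to $1$, such that the solution $\varphi(\cdot,\lambda,\pm1)$ of
\[
 \varphi''=f(\varphi),\qquad \varphi(0)=\pm M_\pm(\lambda),\qquad\varphi'(0)=0
\]
has its first positive zero at $\lambda/2$. This solution is even, and it is monotone on $[0,\lambda/2]$. The functions $M_\pm$ are $C^1$, and $1-M_\pm(\lambda)\le Ce^{-A\lambda/2}$.
\end{lem}

\begin{proof}
By symmetry we consider the plus sign. For $M<1$ close to $1$ we have $f(M)<0$ and $F>F(M)$ on $[0,M)$. So the even solution starting from $M$ decreases until it vanishes at
\[
 Y(M)=\int_0^M\frac{ds}{\sqrt{2(F(s)-F(M))}} .
\]
Put $\beta=1-M$. Integrating $-f(s)=A_+^2(1-s)(1+O(1-s))$, and using $F>0$ on $[0,1)$, we get
\[
 Y(M)=\int_0^M\frac{1+O(1-s)}{A_+\sqrt{(1-s)^2-\beta^2}}\,ds=\frac1{A_+}\log\frac1\beta+O(1).
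\]
Next, substitute $M-s$ for $s$ in the definition of $Y$ and differentiate:
\[
 Y'(M)=\frac1{\sqrt{2(F(0)-F(M))}}+\int_0^M\frac{f(M)-f(M-s)}{[2(F(M-s)-F(M))]^{3/2}}\,ds .
\]
This is legitimate because the integrand is $O(s^{-1/2})$, locally uniformly in $M$. Fix a small $s_0>0$ with $f'>0$ on $[1-2s_0,1]$. As $M\to1$, the integrand stays bounded for $s\ge s_0$. On $(0,s_0)$ it is positive, and its limit behaves like $1/(A_+s^2)$ near $0$. By Fatou's lemma, $Y'(M)\to+\infty$. Hence $2Y(M)=\lambda$ can be inverted near $M=1$, and the claims follow.
\end{proof}

Put $\xi_j:=h_j/\e$ and, for $j=1,\dots,N+1$,
\[
 \lambda_j:=\xi_j-\xi_{j-1},\qquad m_j:=\tfrac12(\xi_{j-1}+\xi_j),\qquad
 \phi_j(y):=\varphi\bigl(y-m_j,\lambda_j,(-1)^j\bigr).
\]
Then $m_1=0$ and $m_{N+1}=1/\e$. In the rest of the paper
\[
 \lambda:=\min_j\lambda_j=\ell^{\bm h}/\e
\]
is assumed to be large. Fix a smooth $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For $j=1,\dots,N$ define
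\begin{align*}
 U&:=\bigl(1-\chi(y-\xi_j)\bigr)\phi_j+\chi(y-\xi_j)\phi_{j+1}\qquad\text{on }I_j:=[m_j,m_{j+1}],\\
 k_j&:=-\gamma_jU_y,\qquad \gamma_j(y):=\chi(y-m_j-1)\bigl(1-\chi(y-m_{j+1}+1)\bigr).
\end{align*}
The functions in Theorem \ref{main} are $u^{\bm h}(x)=U(x/\e)$ and $k_j^{\bm h}(x)=\e^{-1}k_j(x/\e)$. The cutoff $\gamma_j$ vanishes outside $I_j$ and equals $1$ on $[m_j+2,m_{j+1}-2]$. By Lemma \ref{lem:arch}, the map $\bm\xi\mapsto U$ is $C^1$ with values in $C^2(\overline J)$. Moreover,
\begin{equation}\label{nodes}
 U(\xi_j)=0\quad(1\le j\le N),\qquad U_y(m_j)=0\quad(1\le j\le N+1).
\end{equation}

Let $\Phi$ be the increasing solution of $\Phi''=f(\Phi)$ with $\Phi(0)=0$ and $\Phi(\pm\infty)=\pm1$. Set $\sigma_j:=(-1)^{j+1}$ and $\Phi_j(s):=\Phi(\sigma_js)$. The residual and its projections are
\[
 R:=\mathcal L(U),\qquad P_j:=\langle R,k_j\rangle,\qquad\text{so that}\quad\Psi=\sum_{j=1}^NP_j^2 .
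\]
Given $\bm\eta\in\R^N$, a dot denotes the derivative $\bm\eta\cdot\nabla_{\bm\xi}$ at fixed $y$.

\begin{lem}\label{lem:profile}
For large $\lambda$ the following statements hold.
\begin{enumerate}
\item[(i)] $U$ is monotone on each $I_j$, $|U|<1$, and $\|k_j\|\le\|U_y\|\le C$. As $\lambda\to\infty$,
\[
 U(\xi_j+\cdot)\to\Phi_j\ \text{ in }C^1_{\rm loc}(\R),\qquad k_j(\xi_j+\cdot)\to-\Phi_j'\ \text{ in }L^1(\R).
\]
\item[(ii)] $\|R\|\le C\Psi^{1/2}$ and $\Psi^{1/2}\le Ce^{-A\lambda}$.
\item[(iii)] For every $\bm\eta$ and every $j$,
\[
 |\bm\eta|+\|\dot k_j\|\le C\|\dot U\|_{H^1},\qquad \|\dot R\|+|\dot P_j|\le Ce^{-A\lambda/2}\|\dot U\|_{H^1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_j:=F(U(m_j))$, which is the constant value of $F(\phi_j)-\frac12(\phi_j')^2$. Lemma \ref{lem:arch} gives
\begin{equation}\label{alpha}
 0<\alpha_j\le Ce^{-A\lambda},\qquad |f(U(m_j))|\le Ce^{-A\lambda/2}.
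\end{equation}
Let $V(\cdot,a)$ solve $V_{ss}=f(V)$ with $V(0,a)=0$ and $V_s(0,a)=\sqrt{2(F(0)-a)}$. Then $V(\cdot,0)=\Phi$. Since $f\in C^2$, the functions $V,V_s,V_{ss}$ are $C^2$ in $(s,a)$ for $s$ in any given bounded interval and $|a|$ small. By uniqueness for the Cauchy problem, on any such interval and for $\lambda$ large,
\begin{equation}\label{local}
 U(\xi_j+s)=(1-\chi(s))V(\sigma_js,\alpha_j)+\chi(s)V(\sigma_js,\alpha_{j+1}).
\end{equation}

(i) The convergence of $U$ follows from \eqref{alpha} and \eqref{local}. It implies $\sigma_jU_y>0$ on $[\xi_j-1,\xi_j+1]$. On the rest of $I_j$, the function $U$ equals $\phi_j$ or $\phi_{j+1}$ and is monotone in the same direction. Hence $|U|<1$ and $\int_{I_j}|U_y|\le2$. Since $U_y$ is bounded, $\|U_y\|\le C$. Finally, $k_j(\xi_j+\cdot)$, extended by zero, converges pointwise to $-\Phi_j'$, and $\|k_j\|_{L^1}\le2=\|\Phi_j'\|_{L^1}$. By Scheff\'e's lemma it converges in $L^1$.

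(ii) The residual vanishes outside the intervals $[\xi_j-1,\xi_j+1]$, and on the $j$th interval $k_j=-U_y$. Therefore
\begin{equation}\label{P}
 P_j=\Bigl[\tfrac12U_y^2-F(U)\Bigr]_{\xi_j-1}^{\xi_j+1}=\alpha_j-\alpha_{j+1}.
\end{equation}
By \eqref{local}, for $|s|\le1$ we have $R(\xi_j+s)=r_j(s,\alpha_j,\alpha_{j+1})$, where $r_j(s,a,b)$ is a fixed $C^2$ function. It vanishes for $a=b$, because $V(\cdot,a)$ is a steady state. Thus $|r_j|+|\partial_sr_j|\le C|a-b|$, and (ii) follows from \eqref{P} and \eqref{alpha}.

(iii) Differentiate the identities $U(\xi_j)=0$ and $\alpha_j=F(U(m_j))$, using $U_y(m_j)=0$:
\[
 U_y(\xi_j)\,\eta_j=-\dot U(\xi_j),\qquad \dot\alpha_j=f(U(m_j))\,\dot U(m_j).
\]
By (i), $|U_y(\xi_j)|$ is bounded away from zero. With \eqref{alpha}, this gives
\[
 |\bm\eta|\le C\|\dot U\|_{H^1},\qquad|\dot\alpha_j|\le Ce^{-A\lambda/2}\|\dot U\|_{H^1}.
\]
It remains to insert these two bounds, together with $|\dot\gamma_j|\le C|\bm\eta|$ and $|\partial_sr_j|\le Ce^{-A\lambda}$, into
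\[
 \dot k_j=-\dot\gamma_jU_y-\gamma_j\dot U_y,\qquad \dot P_j=\dot\alpha_j-\dot\alpha_{j+1},\qquad
 \dot R=-\eta_j\partial_sr_j+\dot\alpha_j\partial_ar_j+\dot\alpha_{j+1}\partial_br_j .
\]
The last formula holds for $|y-\xi_j|<1$, and $\dot R=0$ outside these intervals.
\end{proof}

\subsection{Coercivity and the energy functional}
The linearized operator and its quadratic form are
\[
 Lz:=-z_{yy}+f'(U)z,\qquad Q(z):=\int_J\bigl\{z_y^2+f'(U)z^2\bigr\}dy .
\]
We state coercivity without orthogonality conditions, so that it applies to $\dot U$ as well as to $w$.

\begin{lem}\label{lem:coer}
There is $\Lambda>0$ such that, for large $\lambda$ and all $z\in H^1$,
\[
 \Lambda\|z\|_{H^1}^2\le Q(z)+\Lambda^{-1}\sum_{j=1}^N\langle z,k_j\rangle^2 .
\]
\end{lem}

\begin{proof}
If not, there is a sequence of configurations with $\lambda\to\infty$, and there are functions $z_n$, such that
\[
 \|z_n\|_{H^1}=1,\qquad \limsup Q(z_n)\le0,\qquad\langle z_n,k_j\rangle\to0\quad\text{for all }j.
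\]
Along a subsequence, each $z_n(\xi_j+\cdot)$ converges to some $\zeta_j\in H^1(\R)$, locally uniformly and weakly in $H^1_{\rm loc}$. The $z_n$ are uniformly bounded, so Lemma \ref{lem:profile}(i) gives $\int_\R\zeta_j\Phi_j'=0$.

Let $B_r:=\bigcup_j[\xi_j-r,\xi_j+r]$ and $c:=\min\{1,A^2/2\}$. By the convergence and monotonicity of $U$, there is $r_0$ such that $f'(U)\ge c$ outside $B_{r_0}$ for large $n$. For $r\ge r_0$, discard the nonnegative contribution of $J\setminus B_r$ to $Q(z_n)$. Letting $n\to\infty$ and then $r\to\infty$, we obtain
\[
 0\ge\sum_j\int_\R\bigl\{(\zeta_j')^2+f'(\Phi_j)\zeta_j^2\bigr\}=\sum_j\int_\R(\zeta_j'-b_j\zeta_j)^2,\qquad b_j:=\Phi_j''/\Phi_j' .
\]
The equality is an integration by parts: $b_j'+b_j^2=f'(\Phi_j)$, and $|b_j|=|f(\Phi_j)|/\sqrt{2F(\Phi_j)}$ is bounded by \eqref{hypF}. So $\zeta_j$ is a multiple of $\Phi_j'$, and by orthogonality $\zeta_j=0$. But then $Q(z_n)\ge c-C\int_{B_{r_0}}z_n^2\to c>0$, a contradiction.
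\end{proof}

In the variable $y$ we have $\mathcal E^{\bm h}[w,v]=\e E$, where
\[
 E:=\tfrac12Q(w)+\tfrac12\tau\|v\|^2+\e\tau\langle w,v\rangle .
\]
The last condition in \eqref{channel} therefore reads
\[
 H:=E-\Gamma\e^{-1}\Psi\le0 .
\]
Suppose that $(\bm h,w,v)$ satisfies \eqref{channel} with $0<\Gamma\le\Gamma_2$. Lemma \ref{lem:coer} gives $Q(w)\ge\Lambda\|w\|_{H^1}^2$. Since $\e\tau|\langle w,v\rangle|\le\e^2\tau\|w\|^2+\frac14\tau\|v\|^2$, for $\e^2\tau\le\Lambda/4$ we get
\begin{equation}\label{equiv}
 \tfrac14\bigl(Q(w)+\tau\|v\|^2\bigr)\le E\le\tfrac34\bigl(Q(w)+\tau\|v\|^2\bigr).
\end{equation}
Then $H\le0$ and Lemma \ref{lem:profile}(ii) imply
\begin{equation}\label{size}
 \|w\|_{L^\infty}+\|w\|+\tau^{1/2}\|v\|\le C\,\Gamma_2^{1/2}\e^{-1/2}e^{-A\lambda}.
\end{equation}
By \eqref{param}, $\lambda>\delta/\e$. So we can choose $\e_0$, depending on $\delta$ and $\Gamma_2$, such that throughout the channel
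\begin{equation}\label{small}
 \|w\|_{L^\infty}+\|w\|\le\e,\qquad(1+\Gamma_2)e^{-A\lambda/2}\le\e .
\end{equation}

\section{Dynamics in the channel}\label{sec:dyn}
Throughout this section $\e_0$ is small, and $(u,v)$ is a solution of \eqref{pde}.

\subsection{Motion of the layers}
The next statement replaces the explicit analysis of the tangent vectors and the tubular neighborhood theorem.

\begin{prop}\label{prop:mod}
Suppose that $u(t_0)=U+w$ and that \eqref{channel} holds at time $t_0$. Then, near $(t_0,\bm\xi)$, the equations $\langle u(t)-U,k_j\rangle=0$, $j=1,\dots,N$, define a unique $C^1$ path $\bm\xi(t)$. At time $t_0$, with $\bm\eta=\bm\xi'$,
\begin{equation}\label{speed}
 |\bm\xi'|+\|\dot U\|_{H^1}\le C\|v\| .
\end{equation}
\end{prop}

\begin{proof}
Let first $\bm\eta$ be arbitrary. Differentiating $\mathcal L(U)=R$ and the boundary conditions contained in \eqref{nodes}, we find
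\begin{equation}\label{key}
 L\dot U=\dot R\quad\text{in }J,\qquad\dot U_y=0\quad\text{on }\partial J .
\end{equation}
By Lemma \ref{lem:profile}(iii), $Q(\dot U)=\langle\dot R,\dot U\rangle\le Ce^{-A\lambda/2}\|\dot U\|_{H^1}^2$. Lemma \ref{lem:coer} with $z=\dot U$ then yields
\[
 \|\dot U\|_{H^1}\le C\sum_j|\langle\dot U,k_j\rangle| .
\]
By Lemma \ref{lem:profile}(iii) and \eqref{small}, we also have $|\bm\eta|\le C\|\dot U\|_{H^1}$ and $|\langle w,\dot k_j\rangle|\le C\e\|\dot U\|_{H^1}$. Hence
\begin{equation}\label{jac}
 |\bm\eta|+\|\dot U\|_{H^1}\le C\sum_j\bigl|\langle\dot U,k_j\rangle-\langle w,\dot k_j\rangle\bigr| .
\end{equation}
The functions $G_j(t,\bm\xi):=\langle U-u(t),k_j\rangle$ are $C^1$, and the right-hand side of \eqref{jac} is $C\sum_j|\dot G_j|$. So $\partial_{\bm\xi}G$ is invertible and the implicit function theorem applies. Along the resulting path, $\dot G_j=-\partial_tG_j=\langle v,k_j\rangle$. Since $\|k_j\|\le C$, \eqref{jac} gives \eqref{speed}.
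\end{proof}

\subsection{Proof of the main theorem}
We first show that the solution cannot cross the lateral boundary $\{H=0\}$ of the channel.

\begin{prop}\label{prop:energy}
There is $\Gamma_1>0$, independent of $\Gamma_2$, with the following property. If $\Gamma\in[\Gamma_1,\Gamma_2]$ and \eqref{channel} holds on a time interval, with $\bm\xi\in C^1$, then $H'\le-\e H$ on that interval.
\end{prop}

\begin{proof}
Take $\bm\eta=\bm\xi'$, write $g=g(u,\tau)$, and put $\mathcal N:=f(U+w)-f(U)-f'(U)w$. Then
\[
 w_t=v-\dot U,\qquad\tau v_t=-Lw-R-\mathcal N-gv .
\]
Differentiate $E$. The two terms $\langle Lw,v\rangle$ cancel, and $\langle Lw,\dot U\rangle=\langle w,\dot R\rangle$ by \eqref{key}. This leaves
\begin{equation}\label{identity}
\begin{split}
 E'+\e Q(w)+\langle gv,v\rangle={}&-\langle R+\mathcal N,v+\e w\rangle+\e\tau\langle v-\dot U,v\rangle\\
 &+\bigl\langle\tfrac12f''(U)\dot Uw-\dot R-\e gv,\,w\bigr\rangle .
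\end{split}
\end{equation}
The computation is valid for classical solutions and for any $C^1$ path $\bm\xi$, since it does not use orthogonality. For a mild solution, keep the path fixed, approximate the data by elements of $\mathcal D$, and pass to the limit in the time-integrated identity. All its terms are continuous on $H^1\times L^2$, so $E$ is $C^1$ and \eqref{identity} holds.

We have $|u|\le2$, so $g\le C$ and $|\mathcal N|\le Cw^2$. Lemma \ref{lem:profile}, \eqref{small} and \eqref{speed} give
\begin{gather*}
 \|R+\mathcal N\|\le C\bigl(\Psi^{1/2}+\e\|w\|\bigr),\qquad\|v-\dot U\|\le C\|v\|,\\
 \bigl\|\tfrac12f''(U)\dot Uw-\dot R-\e gv\bigr\|\le C\e\|v\|,\\
 \Gamma\e^{-1}|\dot\Psi|\le C\,\Gamma\e^{-1}e^{-A\lambda/2}\,\Psi^{1/2}\|v\|\le C\Psi^{1/2}\|v\| .
\end{gather*}
Consequently, by Young's inequality,
\begin{align*}
 H'+\e Q(w)+c_g\|v\|^2&\le C\bigl(\Psi^{1/2}+\e\|w\|\bigr)\bigl(\|v\|+\e\|w\|\bigr)+C\e\|v\|^2\\
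 &\le\tfrac12c_g\|v\|^2+C\e^2\|w\|^2+\Gamma_1\Psi ,
\end{align*}
where $\Gamma_1$, like $C$, does not depend on $\Gamma$ or $\Gamma_2$. For small $\e$ we have $C\e^2\|w\|^2\le\frac14\e Q(w)$ and $\frac34\e\tau\le\frac12c_g$. By \eqref{equiv}, we conclude that
\[
 H'\le-\tfrac34\e\bigl(Q(w)+\tau\|v\|^2\bigr)+\Gamma_1\Psi\le-\e E+\Gamma\Psi=-\e H .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:mod}, the initial coordinates extend uniquely to a $C^1$ path satisfying the orthogonality conditions. Let $[0,T_\e)$ be the maximal interval on which this path exists with $\bm h\in\Omega_\rho$ and $H<0$. Then $T_\e>0$.

On this interval \eqref{channel} holds. Multiplying \eqref{size} by $\e^{1/2}$ gives \eqref{est-w}. Since $\bm h'=\e\bm\xi'$, \eqref{speed} and \eqref{size} give \eqref{est-h}. In both estimates $K=C\Gamma_2^{1/2}$.

If $T_\e=\infty$, there is nothing more to prove, so let $T_\e$ be finite. As $\bm h'$ is bounded, $\bm h$ has a limit at $T_\e$. There the orthogonality conditions hold by continuity, and
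\[
 H(T_\e)\le e^{-\e T_\e}H(0)<0
\]
by Proposition \ref{prop:energy}. Thus \eqref{channel} holds at $T_\e$, and so do \eqref{est-w} and \eqref{est-h}. Proposition \ref{prop:mod} continues the path beyond $T_\e$, still with $H<0$. By maximality, $\bm h(T_\e)\in\partial\Omega_\rho$, that is, $\ell^{\bm h(T_\e)}=\e/\rho$.

Finally, $t\mapsto\ell^{\bm h(t)}$ is Lipschitz, with derivative bounded almost everywhere by $2|\bm h'|_\infty$. By \eqref{est-h},
\[
 \Bigl|\frac{d}{dt}\,e^{A\ell^{\bm h}/\e}\Bigr|\le2AK(\e\tau)^{-1/2}.
\]
Integration over $[0,T_\e]$ gives the first inequality in \eqref{est-T}. The second follows from $e^p-e^q\ge(p-q)e^q$ and $1/\rho>\delta/\e$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} L. Bronsard and R. V. Kohn, On the slowness of phase boundary motion in one space dimension, \emph{Comm. Pure Appl. Math.} 43 (1990), 983--997.
\bibitem{CP1} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\e^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.
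\bibitem{CP2} J. Carr and R. L. Pego, Invariant manifolds for metastable patterns in $u_t=\e^2u_{xx}-f(u)$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 116 (1990), 133--160.
\bibitem{CMS} M. Cicalese, N. P. Melillo and F. Solombrino, Metastable layer motion and pinning for the spatially discrete Allen--Cahn equation, arXiv:2612.42977.
\bibitem{CMY} R. C\^ote, Y. Martel and X. Yuan, Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation, arXiv:2002.01826.
\bibitem{F1} R. Folino, Slow motion for a hyperbolic variation of Allen--Cahn equation in one space dimension, \emph{J. Hyperbolic Differ. Equ.} 14 (2017), 1--26.
\bibitem{F2} R. Folino, Slow motion for one-dimensional nonlinear damped hyperbolic Allen--Cahn systems, \emph{Electron. J. Differential Equations} 2019, No. 113, 1--21.
\bibitem{F3} R. Folino, Metastable dynamics for a hyperbolic variant of the mass conserving Allen--Cahn equation in one space dimension, arXiv:1912.00355.
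\bibitem{FLM} R. Folino, C. Lattanzio and C. Mascia, Metastable dynamics for hyperbolic variations of the Allen--Cahn equation, \emph{Commun. Math. Sci.} 15 (2017); arXiv:1607.06796.
\bibitem{FLM2} R. Folino, C. Lattanzio and C. Mascia, Metastability and layer dynamics for the hyperbolic relaxation of the Cahn--Hilliard equation, arXiv:1811.03997.
\bibitem{FH} G. Fusco and J. K. Hale, Slow-motion manifolds, dormant instability, and singular perturbations, \emph{J. Dynam. Differential Equations} 1 (1989), 75--94.
\bibitem{OR} F. Otto and M. G. Reznikoff, Slow motion of gradient flows, \emph{J. Differential Equations} 237 (2007), 372--420.
\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.
\end{thebibliography}

\end{document}
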